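\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\def\BC{\mathbb{C}} \def\BF{\mathbb{F}} \def\BP{\mathbb{P}}
\def\BQ{\mathbb{Q}} \def\BX{\mathbb{X}} \def\BZ{\mathbb{Z}}
\def\CB{\mathcal{B}} \def\CL{\mathcal{L}} \def\CO{\mathcal{O}}
\def\fC{\mathfrak{C}} \def\fg{\mathfrak{g}}
\def\fsl{\mathfrak{sl}} \def\fgl{\mathfrak{gl}}
\def\oq{\overline{q}} \def\oF{\overline{\BF}} \def\barc{\bar{c}} \def\ph{\varphi}
\def\UU{U_{q,\oq}(\ddot{\fgl}_n)}
\def\Hb{H^{\mathrm{bun}}} \def\Ht{H^{\mathrm{tor}}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh} \DeclareMathOperator{\rk}{rk}
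\DeclareMathOperator{\res}{res} \DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{$\UU$ as a Hall algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} asked for a category whose double Hall algebra is the quantum toroidal algebra of $\fgl_n$, in analogy with the elliptic Hall algebra for $n=1$. We realize this algebra as a double spherical Hall algebra for $n\leq 9$, by twisting the Hall algebra of a weighted projective line by a character of a determinant. Slope subalgebras then come from semistable bundles, and real root generators from indecomposable ones. We also prove that no numerically finite hereditary category with Serre duality gives a realization for $n\geq 10$. For a general simply-laced Lie algebra, the condition is that the rank be at most $8$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\BF$ and let $q=\sqrt{|\BF|}$. The quantum toroidal algebra of $\fgl_1$ is the Drinfeld double of the spherical part of the Hall algebra of an elliptic curve over $\BF$ (\cite{BS1,S2}). Its second parameter is a Frobenius eigenvalue, and its PBW basis reflects the Harder--Narasimhan filtration.

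For $n>1$, Negu\c{t} showed in \cite{N2} that the positive half of $\UU$ has a factorization of the same shape:
\begin{equation}\label{eqn:factor}
U^+\cong\bigotimes^{\rightarrow}_{\mu\in\BQ}\CB^+_\mu
\end{equation}
In \cite{N1}, he computed relations among the root generators $P^{(k)}_{[i;j)}$ and $P^{(k)}_{l\boldsymbol{\delta},r}$ of the slope subalgebras $\CB^+_\mu$. He then asked for a category $\fC_n$ whose double Hall algebra is $\UU$, and whose indecomposable objects account for these generators. Our answer involves three notions, made precise in Sections \ref{sec:hall} and \ref{sec:obstruction}:

\begin{itemize}[leftmargin=*]
\item a \underline{twist} on a hereditary category assigns a complex line to each object, multiplicatively in exact sequences. Sections of these lines form a Hall algebra.
\item a \underline{Hall realization} is a graded embedding of the Borel half $U^\geq$ of a quantum toroidal algebra into such a Hall algebra, which takes Drinfeld's coproduct to Green's.
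\item a \underline{noncommutative curve} is a hereditary category which, over $\oF$, has Serre duality and a numerical Grothendieck group of finite rank.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\fg$ be a simply-laced simple Lie algebra. The quantum toroidal algebra of $\fg$ has a Hall realization on a noncommutative curve, for some $\BF$ and (in type $A$) some $\oq$, if and only if $\rk\fg\leq 8$. For $\UU$, the condition reads:
$$
\boxed{n\leq 9}
$$
If $\rk\fg\leq 8$, there is an integer $N$ such that for every prime $p\equiv 1$ mod $2N$, a realization with the following properties exists on a weighted projective line over $\BF_p$:
\begin{enumerate}[label=(\alph*)]
\item Each Drinfeld generator $e_{i,k}$ is supported on a single indecomposable bundle.
\item The Hopf pairing is Green's form, so the Drinfeld double of the image of $U^\geq$ is the whole quantum toroidal algebra.
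\item For $\UU$ we have $|\oq^{-2}|=q^n$. If $n\neq 8$, then $q$ and $\oq$ are multiplicatively independent.
\end{enumerate}
\end{theorem}

As for $n=1$, the image is a spherical subalgebra of the Hall algebra. Theorem \ref{thm:slopes} shows that the Hall algebra of all bundles is generated by $U^+$ and an algebra commuting with it. It also describes the slope subalgebras and their real root generators in terms of bundles. The slope function in general weights the vertices unequally. In the following cases, it is exactly the one in \eqref{eqn:factor}.

\begin{theorem}\label{thm:elliptic}
Let $n\in\{2,3,4,6\}$, let $p\equiv1$ mod $2n$ be prime, and let $E$ be the elliptic curve \eqref{eqn:curve} over $\BF_p$, with its action of $\mu_n$. Then $\UU$ has a Hall realization on:
$$
\fC_n=\Coh([E/\mu_n])
$$
Here $\oq^{-2}=\pi^n$ up to a root of unity, for a Frobenius eigenvalue $\pi$ of $E$. The subalgebra $\CB^+_\mu$ consists of the elements of $U^+$ supported on semistable bundles of slope $\mu$. For $i<j$ with $i\not\equiv j$ mod $n$ and $\gcd(k,j-i)=1$, the generator $P^{(k)}_{[i;j)}$ is supported on a single indecomposable bundle of rank $j-i$ and degree $k$.
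\end{theorem}

If the generators are to be objects, the twist cannot be dispensed with.

\begin{theorem}\label{thm:untwisted}
Let $\fg\neq\fsl_2$, and let $\fC$ be any finitary hereditary category with the trivial twist. No Hall realization on $\fC$ sends every $e_{i,k}$ to a multiple of an object.
\end{theorem}

Two points remain open. We do not know whether the exception $n=8$ in (c) is necessary. Also, the negative half of Theorem \ref{thm:main} says nothing about categories which are not noncommutative curves.

Kapranov \cite{K} obtained the quantum loop algebra of $\fsl_2$ from $\BP^1$. Schiffmann \cite{S1} related weighted projective lines to quantum loop algebras of star-shaped diagrams; see also \cite{BS2,DJX}. The toroidal algebras arising in this way have types $D_4,E_6,E_7,E_8$, so the types $A_1,\dots,A_8$ and $D_5,\dots,D_8$ in Theorem \ref{thm:main} are new. Irreducible singular cubics were related to toroidal $\fgl_1$ in \cite{Y}.

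Our twist discards all roots outside the kernel of a character. It thus replaces $E_8$ by the centralizer of an element of finite order, whose affine diagram need not be a star. Such sets of roots occur in Crawley-Boevey's work on the Deligne--Simpson problem \cite{CB2}, and twists of Hall algebras by cocycles appear in \cite{DK}. In automorphic language, we allow tame ramification. The principle that $L$-functions govern the relations in the Hall algebra of a curve is due to \cite{K,KSV}. We do not use the Langlands correspondence, and rely instead on the positivity of Green's form, in the manner of \cite{SV,Z}. The negative result rests on the classification theorems of \cite{vR} and \cite{CB1}.

The paper is arranged as follows:
\begin{itemize}[leftmargin=*]
\item in Section \ref{sec:quantum}, we recall quantum toroidal algebras.
\item in Section \ref{sec:hall}, we introduce twisted Hall algebras.
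\item in Section \ref{sec:realization}, we construct the realizations of Theorems \ref{thm:main} and \ref{thm:elliptic}.
\item in Section \ref{sec:slopes}, we study slope subalgebras and finish the proof of Theorem \ref{thm:elliptic}.
\item in Section \ref{sec:obstruction}, we prove the bound $\rk\fg\leq8$ and Theorem \ref{thm:untwisted}.
\item in Section \ref{sec:index}, we list the notation.
\end{itemize}

\section{Quantum toroidal algebras}\label{sec:quantum}

This Section collects the known facts that we need on the algebraic side.
\begin{itemize}[leftmargin=*]
\item In Subsections \ref{sub:generators} and \ref{sub:form}, we recall the bialgebra $U^\geq$ and its double.
\item In Subsection \ref{sub:type a}, we compare our conventions with those of \cite{N1}.
\end{itemize}

\subsection{}\label{sub:generators}

Let $(c_{ij})_{i,j\in I}$ be the affine Cartan matrix of $\fg$, with primitive positive null vector $(a_i)$. Attach a number $u_\epsilon\in\BC^\times$ to every oriented edge $\epsilon$ of the affine Dynkin diagram, so that reversing $\epsilon$ inverts $u_\epsilon$. For $\fg=\fsl_2$, the two vertices are joined by two edges. Consider the power series:
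\begin{equation}\label{eqn:g}
g_{ii}(x)=\frac{q^2-x}{1-q^2x},\qquad g_{ij}(x)=\prod_{\epsilon:i\to j}\frac{q^{-1}-u_\epsilon x}{1-q^{-1}u_\epsilon x}\quad(i\neq j)
\end{equation}
Let $U^0=\BC[\barc^{\pm1},\ph_{i,0}^{\pm1},\ph_{i,1},\ph_{i,2},\dots]_{i\in I}$, and let $F$ be the free algebra on symbols $\{e_{i,k}\}_{i\in I,k\in\BZ}$. Write $e_i(z)=\sum e_{i,k}z^{-k}$ and $\ph_i(z)=\sum\ph_{i,l}z^{-l}$. Then $F\otimes U^0$ is a topological bialgebra, in which $\barc$ is central and group-like, and:
\begin{align}
&\ph_i(z)e_j(w)=g_{ij}(w/z)\,e_j(w)\ph_i(z)\label{eqn:phi e}\\
&\Delta(\ph_{i,l})=\sum_{a+b=l}\ph_{i,a}\barc^{\,b}\otimes\ph_{i,b}\label{eqn:cop phi}\\
&\Delta(e_{i,k})=e_{i,k}\otimes1+\sum_{l\geq0}\ph_{i,l}\barc^{\,k-l}\otimes e_{i,k-l}\label{eqn:cop e}
\end{align}

\subsection{}\label{sub:form}

Suppose that $|u_\epsilon|=1$ for all $\epsilon$. The usual Hopf pairing may then be regarded as a Hermitian form on $F\otimes U^0$, linear in the first argument. It is determined by the rule $(x|yy')=(\Delta(x)|y\otimes y')$ and the values:
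\begin{equation}\label{eqn:pairing}
(e_{i,k}|e_{j,l})=\delta_{i,j}\delta_{k,l},\qquad\sum_{l\geq0}(\ph_{i,l}|\ph_{j,l})x^l=g_{ij}(x)
\end{equation}
Here $\barc$ pairs like $1$, and generators of different degrees are orthogonal. We set:
$$
U^+=F/(\text{radical of the form}),\qquad U^\geq=U^+\otimes U^0
$$
Let $U^\leq$ be the complex conjugate of $U^\geq$, with the opposite coproduct. The quantum toroidal algebra is the Drinfeld double of $U^\geq$ and $U^\leq$, in which the two copies of each of $\barc$ and $\ph_{i,0}$ are made mutually inverse. The following result shows that this agrees with the other customary definitions.

\begin{theorem}[\cite{N3,NSS}]
Suppose that $|u_\epsilon|=1$ and that parallel edges have distinct parameters. Then $U^+$ is the shuffle algebra defined by the wheel conditions. It is presented by the quadratic relations (with denominators cleared):
\begin{equation}\label{eqn:quad}
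e_i(z)e_j(w)=g_{ij}(w/z)\,e_j(w)e_i(z)
\end{equation}
together with cubic relations, which for $\fg\neq\fsl_2$ are the $q$-Serre relations.
\end{theorem}

The parameters called $q$ and $t_e$ in \cite{NSS} are our $q^{-2}$ and $(qu_\epsilon)^{-1}$, so the hypothesis $|q|<|t_e|<1$ made there holds. The shuffle kernels there differ from ours by constants, which only twists the product by a bicharacter.

In Section \ref{sec:obstruction}, we allow arbitrary $u_\epsilon\in\BC^\times$. Any of the customary versions of $U^\geq$ may be used there, since only \eqref{eqn:phi e}, \eqref{eqn:cop e} and \eqref{eqn:quad} are needed.

\subsection{}\label{sub:type a}

Rescaling the variable of $e_i(z)$ and $\ph_i(z)$ changes $(u_\epsilon)$ by a coboundary. In types $D$ and $E$, the parameters can thus be removed. In type $A_{n-1}$, only their product around the cycle matters. The shuffle algebra of \cite{N1} has $u_{i\to i+1}=q^{-1}$ for $i<n$ and $u_{n\to1}=q^{-1}\oq^{-2}$, so that:
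\begin{equation}\label{eqn:qbar}
\oq^{-2}=\prod_{i\in\BZ/n\BZ}q\,u_{i\to i+1}
\end{equation}
Since $|\oq^{-2}|=q^n$, the formulas of \cite{N1} expressing the series $\ph_i^\pm(z)$ in terms of the Heisenberg generators $a_{s,\pm d}$ are invertible. Our double is therefore $\UU$. The only difference is that \cite{N1} adjoins one extra grading operator, by writing $\ph_{i,0}=\psi_{i+1}/\psi_i$.

\section{Twisted Hall algebras}\label{sec:hall}

This Section sets up the categorical side.
\begin{itemize}[leftmargin=*]
\item In Subsection \ref{sub:twist}, we define twisted Hall algebras and Hall realizations.
\item In Subsections \ref{sub:wpl} and \ref{sub:regular}, we study twists on weighted projective lines.
\item In Subsection \ref{sub:hecke}, we discuss Hecke operators.
\end{itemize}

\subsection{}\label{sub:twist}

Let $\fC$ be a finitary hereditary category, i.e. a small $\BF$-linear abelian category with finite $\Hom$ and $\Ext^1$, and with $\Ext^2=0$. We write $\langle\cdot,\cdot\rangle$ for the Euler form on $K_0(\fC)$, and $(\cdot,\cdot)$ for its symmetrization. The following is a special case of Deligne's notion of determinant functor \cite{De}.

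\begin{definition}\label{def:twist}
A twist is a functor $\CL$ from the groupoid of objects of $\fC$ to Hermitian lines, with $\CL(0)=\BC$, together with natural unitary isomorphisms:
$$
\CL(M)\cong\CL(M/B)\otimes\CL(B)\qquad\text{for all }B\subset M
$$
These must be the obvious ones for $B\in\{0,M\}$. For any $B,C\subset M$, we require that the two resulting identifications of $\CL(M)$ with:
$$
\CL(M/(B+C))\otimes\CL(B/(B\cap C))\otimes\CL(C/(B\cap C))\otimes\CL(B\cap C)
$$
agree. We call $M$ \underline{admissible} if $\Aut M$ acts trivially on $\CL(M)$.
\end{definition}

Let $H$ be the $K_0(\fC)$-graded space of sections $M\mapsto f(M)\in\CL(M)$ which are invariant under isomorphisms and supported on finitely many isomorphism classes. It has one basis vector for each admissible object. Define:
\begin{align*}
&(fg)(M)=\sum_{C\subset M}q^{\langle M/C,C\rangle}f(M/C)\otimes g(C)\\
&\res(f)(A,B)=\frac{q^{-\langle A,B\rangle}}{|\Ext^1(A,B)|}\sum_{\xi\in\Ext^1(A,B)}f(M_\xi)\ \in\ \CL(A)\otimes\CL(B)\\
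&(f|g)=\sum_M\frac{f(M)\overline{g(M)}}{|\Aut M|}
\end{align*}
where $M_\xi$ is the middle term of $\xi$. The form is positive definite on $H$.

Extend $H$ to $\widetilde H=H\otimes\BC[K_0(\fC)]$ by group-like elements $K_\alpha$, with:
$$
K_\alpha f=q^{(\alpha,\beta)}fK_\alpha\quad(f\in H_\beta),\qquad(fK_\alpha|gK_\beta)=q^{(\alpha,\beta)}(f|g)
$$
The coproduct $\Delta(f)$ is obtained from $\res(f)$ by multiplying its $(A,B)$ component on the right by $K_{[B]}\otimes1$.

\begin{proposition}
$\widetilde H$ is a topological bialgebra, and $(x|yy')=(\Delta(x)|y\otimes y')$.
\end{proposition}

\begin{proof}
Associativity follows from Definition \ref{def:twist} with $B\subset C$. The adjunction holds because both sides sum the same function over the groupoid of short exact sequences. Coassociativity follows from these two facts.

It remains to compare $\Delta(fg)$ and $\Delta(f)\Delta(g)$ at a pair $(A,B)$. The latter is a sum over quadruples:
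$$
A'\subset A,\quad B'\subset B,\quad\xi'\in\Ext^1(A',B'),\quad\xi''\in\Ext^1(A/A',B/B')
$$
The sum is finite, since $A'$ is the image of a map from an object in the support of $g$, and $B'$ is the kernel of a map to an object in the support of $f$. The former is a sum over pairs $(\xi,C\subset M_\xi)$, each of which determines such a quadruple. Green's count (\cite{G}; see \cite{Dy} for general hereditary categories) shows that each quadruple arises from exactly:
$$
\frac{q^{2\langle A',B/B'\rangle}|\Ext^1(A,B)|}{|\Ext^1(A',B')|\cdot|\Ext^1(A/A',B/B')|}
$$
pairs. This makes the numerical coefficients agree, quadruple by quadruple.

On both sides, the coefficient multiplies the vector $f(M_{\xi''})\otimes g(M_{\xi'})$. This vector is moved to $\CL(A)\otimes\CL(B)$ through $\CL(M_\xi)$ on one side, and through the lines of $A',B',A/A',B/B'$ on the other. The results agree by Definition \ref{def:twist}.
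\end{proof}

\begin{definition}\label{def:realization}
A Hall realization is an injective algebra map $\Psi:U^\geq\to\widetilde H$ which respects coproducts, and such that for some classes $\beta_i,\sigma\in K_0(\fC)$:
$$
\Psi(\ph_{i,0})=K_{\beta_i},\qquad\Psi(\barc)=K_\sigma,\qquad\Psi(e_{i,k})\in H_{\beta_i+k\sigma}
$$
\end{definition}

\subsection{}\label{sub:wpl}

Let $\BX$ be the weighted projective line with marked points $x_s\in\BF\subset\BP^1(\BF)$ and weights $w_s$, and let $\fC=\Coh(\BX)$ (see \cite{GL}). We write $M(k)$ for the tensor product of $M$ with the pull-back of $\CO_{\BP^1}(k)$, and $\delta$ for the class of an unmarked rational point.

The Euler form is unimodular, and $\delta$ lies in the radical of $(\cdot,\cdot)$. The quotient $K_0(\BX)/\BZ\delta$ is the root lattice of the star-shaped graph $\Gamma$ with arms of $w_s-1$ vertices. The image of a class in this lattice will be called its \underline{type}. The rank is the coefficient of the central vertex.

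\begin{theorem}[\cite{CB1}]\label{thm:cb}
Over $\oF$, the type of an indecomposable sheaf is either $0$ or a root of $\Gamma$. A class of positive rank whose type is a real root contains exactly one indecomposable sheaf, and this is a vector bundle.
\end{theorem}

Fix a homomorphism $\chi:K_0(\BX)\to\BZ/N\BZ$ with $\chi(\delta)=0$. Assume that $|\BF|\equiv1$ mod $2N$, and let $\rho$ be a character of $\BF^\times$ of order $N$. Then $\rho(-1)=1$. By unimodularity, there is a vector bundle $V$ with $\langle V,\cdot\rangle\equiv\chi$ mod $N$. Set:
\begin{equation}\label{eqn:det}
\CL(M)=\big(\det R\Hom(V,M)\setminus0\big)\times_{\BF^\times,\rho}\BC
\end{equation}
The determinant satisfies the compatibility in Definition \ref{def:twist} up to sign (\cite{KM}), and $\rho$ kills the sign. Hence $\CL$ is a twist. Each line $\CL(M)$ contains a distinguished $\mu_N$-torsor, preserved by all the structure maps.

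\begin{lemma}\label{lem:admissible}
If $M$ is admissible, then $\chi$ vanishes on every indecomposable summand of $M\otimes\oF$. A class in $\ker\chi$ of positive rank, whose type is a real root, contains a unique indecomposable bundle over $\BF$, and this bundle is admissible.
\end{lemma}

\begin{proof}
Summands of admissible objects are admissible, so let $M$ be indecomposable. Write $\End M=\BF'\oplus\mathrm{rad}$, where $\BF'$ is a field of degree $d$ over $\BF$. Then $M\otimes\oF$ is a sum of $d$ conjugate indecomposables. Each has class $[M]/d$, since the Galois group acts trivially on $K_0$.

The group $1+\mathrm{rad}$ has order prime to $N$, so it acts trivially on $\CL(M)$. An element $a\in\BF'^\times$ acts by $\rho(\mathrm{Nm}\,a)^{\langle V,M\rangle/d}$. As the norm is surjective, $M$ is admissible precisely when $\chi([M]/d)=0$. Finally, the unique bundle of Theorem \ref{thm:cb} is Frobenius invariant and has a connected automorphism group, so it descends to $\BF$ by Lang's theorem. Uniqueness over $\BF$ follows because real roots are indivisible.
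\end{proof}

\subsection{}\label{sub:regular}

Let $\Phi_\chi$ be the set of roots of $\Gamma$ in $\ker\chi$. From now on, we assume that $\chi$ is \underline{regular}, meaning that no element of $\Phi_\chi$ has rank $0$. Let $\Phi_\chi^+$ be the subset of roots of positive rank. We call such a root \underline{minimal} if it is not a sum of two or more elements of $\Phi_\chi^+$.

\begin{lemma}\label{lem:two}
Let $\beta,\beta'$ be minimal real roots, with $\beta=\beta'$ or $(\beta,\beta')=-1$. An admissible bundle of type $\beta+\beta'$ is either a sum of two indecomposable bundles of types $\beta$ and $\beta'$, or is indecomposable. In a given class, the latter happens for no bundle if $\beta=\beta'$, and for one bundle otherwise.
\end{lemma}

\begin{proof}
If $\gamma\neq\beta$ is minimal, then $(\beta,\gamma)\leq0$. Indeed, otherwise $\gamma-\beta$ would be a root, and either sign of it contradicts the minimality of $\beta$ or of $\gamma$.

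Since $(\beta,\beta+\beta')>0$, any expression of $\beta+\beta'$ as a sum of minimal roots contains $\beta$. The remaining terms add up to $\beta'$, so there is only one of them. Now apply Lemma \ref{lem:admissible}, noting that $2\beta$ is not a root, while $\beta+\beta'$ is a real root if $(\beta,\beta')=-1$.
\end{proof}

\subsection{}\label{sub:hecke}

Let $\Hb,\Ht\subset H$ be the subalgebras supported on bundles and on torsion sheaves. For a bundle $A$ and a torsion sheaf $T$, we have $\Ext^1(A,T)=\Hom(T,A)=0$. Hence multiplication gives an isomorphism:
\begin{equation}\label{eqn:triangular}
\Hb\otimes\Ht\otimes\BC[K_0(\BX)]\cong\widetilde H
\end{equation}
By regularity, $\Ht$ lives in the degrees $l\delta$, $l\geq0$, and its graded pieces are finite-dimensional. Sections which vanish on all bundles form a left ideal of $H$. Therefore $\Ht$ acts on $\Hb$, by letting $h\cdot f$ be the restriction of $hf$ to bundles. We call $h\in\Ht_{l\delta}$ primitive if $\Delta(h)=h\otimes1+K_{l\delta}\otimes h$.

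\begin{lemma}\label{lem:hecke}
The algebra $\Ht$ is commutative, and is generated by primitive elements. If $h$ is primitive and $f\in\Hb$, then $[h,f]=h\cdot f$.
\end{lemma}

\begin{proof}
The first statement follows by an argument from \cite{Z}. In each degree, the primitive elements form the orthogonal complement of the products of lower degree elements, so they generate. The commutator of two of them is both primitive and a sum of products, hence zero.

The only term of $\Delta(f)$ whose second factor has rank $0$ is $f\otimes1$. The same then holds for $\Delta([h,f])$, so $\res([h,f])(A,T)=0$ for every bundle $A$ and every torsion sheaf $T\neq0$. This means that $[h,f]$ vanishes on $A\oplus T$. Thus $[h,f]\in\Hb$, while $fh$ vanishes on bundles.
\end{proof}

\section{The construction of Hall realizations}\label{sec:realization}

In this Section we prove the existence half of Theorem \ref{thm:main}.
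\begin{itemize}[leftmargin=*]
\item In Subsection \ref{sub:e}, we attach generators to minimal real roots, and compute their inner products.
\item In Subsection \ref{sub:line}, we treat line bundles by means of $L$-functions.
\item In Subsection \ref{sub:general}, we assemble these facts into a realization.
\item In Subsections \ref{sub:e8} and \ref{sub:cm}, we choose $\BX$ and $\chi$, and study $\oq$.
\end{itemize}

\subsection{}\label{sub:e}

Keep $\chi$ regular. Suppose that we are given classes $\{\beta_i\}_{i\in I}$ whose types are minimal real roots, and such that $(\beta_i,\beta_j)=c_{ij}$. Let $L_{i,k}$ be the indecomposable bundle of class $\beta_i+k\delta$, and let $e_{i,k}\in H$ be a unit vector supported on it.

By uniqueness, $L_{i,k}(1)\cong L_{i,k+\rk\beta_i}$. Serre vanishing then gives, for fixed $m$:
\begin{equation}\label{eqn:vanishing}
\Ext^1(L_{i,a},L_{j,m-a})=0\qquad\text{for }a\ll0
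\end{equation}
If $\res(e_{i,k})(A,B)\neq0$, then $A$ and $B$ are admissible, and $B$ is a bundle. By Lemma \ref{lem:admissible} and minimality, either $B=0$ or $A$ is torsion. Hence:
\begin{equation}\label{eqn:hall cop}
\Delta(e_{i,k})=e_{i,k}\otimes1+\sum_{l\geq0}\theta_{i,k,l}K_{\beta_i+(k-l)\delta}\otimes e_{i,k-l}
\end{equation}
for certain $\theta_{i,k,l}\in\Ht_{l\delta}$, with $\theta_{i,k,0}=1$. We set $\theta_{i,k,l}=0$ for $l<0$. By adjunction:
\begin{equation}\label{eqn:action}
h\cdot e_{i,k-l}=(h|\theta_{i,k,l})\,e_{i,k}\qquad\text{for }h\in\Ht_{l\delta}
\end{equation}
Multiplying two copies of \eqref{eqn:hall cop} and using \eqref{eqn:action}, we obtain for $a+b=a'+b'$:
\begin{align}
&(e_{i,a}e_{j,b}|e_{j,b'}e_{i,a'})=\delta_{i,j}\delta_{a,b'}+q^{c_{ij}}(\theta_{i,a,a-a'}|\theta_{j,b',a-a'})\label{eqn:gram 1}\\
&(e_{i,a}e_{j,b}|e_{i,a'}e_{j,b'})=\delta_{a,a'}\qquad\text{if }i\neq j\label{eqn:gram 2}
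\end{align}

\begin{proposition}\label{prop:ii}
The phases of the $e_{i,k}$ with $k\neq0,1$ can be chosen so that $\theta_{i,k,l}=\theta_{i,l}$ does not depend on $k$. If we then set:
\begin{equation}\label{eqn:G}
G_{ij}(x)=q^{c_{ij}}\sum_{l\geq0}(\theta_{i,l}|\theta_{j,l})x^l
\end{equation}
we have $G_{ii}=g_{ii}$.
\end{proposition}

\begin{proof}
We drop the index $i$. Fix $k$, and consider the monomials $e_ae_b$ with $a+b=2k-1$ and $a<b$. They are orthonormal by \eqref{eqn:gram 1}. By Lemma \ref{lem:two}, the admissible bundles of this class are among the $L_a\oplus L_b$.

For $a\ll0$, the monomial $e_ae_b$ is supported on $L_a\oplus L_b$, by \eqref{eqn:vanishing}. The finitely many remaining monomials lie in the orthogonal complement of these, whose dimension is at most their number. So our monomials form a basis of this graded piece of $\Hb$. Expanding $e_ke_{k-1}$ in this basis by means of \eqref{eqn:gram 1} gives:
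\begin{equation}\label{eqn:adjacent}
e_ke_{k-1}=q^2e_{k-1}e_k
\end{equation}
Taking norms yields $1+q^2\|\theta_{k,1}\|^2=q^4$. Thus all the $\theta_{k,1}$ have the same non-zero norm.

For $h,h'\in\Ht_\delta$, the number $(hh'\cdot e_{k-1}|e_{k+1})=(h|\theta_{k+1,1})(h'|\theta_{k,1})$ is symmetric in $h$ and $h'$. Hence the $\theta_{k,1}$ are proportional, and we can make them equal by adjusting phases. Their common value acts as a non-zero multiple of the shift $e_k\mapsto e_{k+1}$. All of $\Ht$ commutes with this shift, so \eqref{eqn:action} shows that $\theta_{k,l}$ is independent of $k$.

Let $G_l$ be the coefficients of $G_{ii}$. Then $G_0=q^2$. Pairing \eqref{eqn:adjacent} with $e_{k+l}e_{k-1-l}$ gives $\delta_{l,0}+G_{l+1}=q^2G_l$ for all $l\geq0$. These equations say that $G_{ii}=g_{ii}$.
\end{proof}

\begin{proposition}\label{prop:ij}
If $c_{ij}=0$, then $G_{ij}=1$. If $c_{ij}=-1$, then:
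$$
G_{ij}(x)=\frac{q^{-1}-ux}{1-q^{-1}ux}\qquad\text{for some }u\text{ with }|u|=1
$$
\end{proposition}

\begin{proof}
Let $G_l$ be the coefficients of $G_{ij}$, with $G_l=0$ for $l<0$. Put $A_a=e_{i,a}e_{j,-a}$ and $B_a=e_{j,-a}e_{i,a}$. By \eqref{eqn:gram 1} and \eqref{eqn:gram 2}, each of these two families is orthonormal, and:
$$
(A_a|B_b)=G_{a-b}
$$
If $c_{ij}=0$, then $(A_a|B_a)=1$. Hence $A_a=B_a$, and $G_{ij}=1$.

Let $c_{ij}=-1$, and consider the orthonormal family $\{A_a\}_{a\leq0}\cup\{B_a\}_{a>0}$. For $R$ large and $|a|>R$, its $a$-th member is supported on $L_{i,a}\oplus L_{j,-a}$, by \eqref{eqn:vanishing}. By Lemma \ref{lem:two}, the orthogonal complement of these members in $\Hb_{\beta_i+\beta_j}$ has dimension at most $2R+2$. It contains the other $2R+1$ members. The complement of the whole family therefore has dimension at most $1$.

Both $A_1-q^{-1}B_1$ and $B_0-q^{-1}A_0$ lie in this complement, and both have squared norm $1-q^{-2}$. Consequently:
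$$
A_1-q^{-1}B_1=-u\,(B_0-q^{-1}A_0),\qquad|u|=1
$$
Pairing with $B_{-l}$ gives $G_{l+1}=-u\delta_{l,0}+q^{-1}uG_l$ for $l\geq0$, as required.
\end{proof}

\subsection{}\label{sub:line}

Suppose that $i\neq j$, and that $\beta_i,\beta_j$ have rank $1$. Shifting $\beta_j$ by a multiple of $\delta$ does not affect $\theta_{j,l}$. We may thus assume that $L_{j,0}\subset L_{i,0}$, with quotient:
$$
T=\bigoplus_{s\in S}T_s
$$
where $T_s$ is indecomposable, supported at $x_s$, and of length strictly between $0$ and $w_s$. Computing $([T],[T])$ gives $|S|=2-c_{ij}$. We have $\sum_s\chi(T_s)=0$, and $\chi(T_s)\neq0$ for each $s\in S$ by regularity.

For an effective divisor $D$ on $\BP^1$, let $f_D\in H^0(\CO(\deg D))$ be an equation of $D$, viewed as a polynomial.

\begin{proposition}\label{prop:line}
There is a number $\kappa$ of modulus $1$ such that:
$$
G_{ij}(x)=q^{c_{ij}}\frac{L(\psi,x)}{L(\psi,q^{-2}x)},\qquad\psi(D)=\kappa^{\deg D}\prod_{s\in S}\rho(f_D(x_s))^{-\chi(T_s)}
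$$
where $L(\psi,x)=\sum\psi(D)x^{\deg D}$ runs over the effective divisors prime to $\{x_s\}_{s\in S}$. In particular, $G_{ij}$ has the form \eqref{eqn:g}, with parameters of modulus $1$.
\end{proposition}

\begin{proof}
Let $v_{i,k}\in\CL(L_{i,k})$ be the value of $e_{i,k}$. The copies of $L_{i,k-l}$ inside $L_{i,k}$ correspond to effective divisors $D$ of degree $l$. The quotient $Q_{i,D}=L_{i,k}\otimes\CO_D$ is admissible, with automorphism group $\CO_D^\times$. The exact sequence defines a unit vector $\nu_i(D)=v_{i,k}/v_{i,k-l}\in\CL(Q_{i,D})$.

We have $\langle Q_{i,D},L_{i,k-l}\rangle=-l$. Of the $q^{2l}$ extension classes, $|\CO_D^\times|$ have middle term $L_{i,k}$. Thus:
$$
\theta_{i,l}(Q_{i,D})=q^{-l}\,|\CO_D^\times|\,\nu_i(D)
$$
In particular, $\nu_i(D)$ is independent of $k$. Moreover, $Q_{i,D}\cong Q_{j,D'}$ if and only if $D=D'$ and $D$ avoids the points $\{x_s\}_{s\in S}$. For such $D$, put $\psi(D)=\nu_i(D)\overline{\nu_j(D)}$. Then:
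\begin{equation}\label{eqn:euler}
G_{ij}(x)=q^{c_{ij}}\sum_D|\CO_D^\times|\,\psi(D)\,(q^{-2}x)^{\deg D}
\end{equation}
To compute $\psi$, trivialize $\CO(1)$ on the affine line, so that $\lambda_k=v_{i,k}/v_{j,k}\in\CL(T)$. Apply Definition \ref{def:twist} to the subsheaves $f_DL_{i,k-l}$ and $L_{j,k}$ of $L_{i,k}$. As $f_D$ acts on $T_s$ by the scalar $f_D(x_s)$, we get:
$$
\psi(D)=\frac{\lambda_k}{\lambda_{k-l}}\prod_{s\in S}\rho(f_D(x_s))^{-\chi(T_s)}
$$
The case $D=\infty$ shows that $\kappa=\lambda_k/\lambda_{k-1}$ is independent of $k$. This proves the formula for $\psi$, and the Euler product of \eqref{eqn:euler} gives the formula for $G_{ij}$.

Finally, $\psi$ is a primitive Dirichlet character of conductor $\sum_{s\in S}x_s$. By Weil's theorem, $L(\psi,x)$ is a product of $|S|-2=-c_{ij}$ factors $1-qu_\epsilon x$ with $|u_\epsilon|=1$.
\end{proof}

\subsection{}\label{sub:general}

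We keep the hypotheses of Subsection \ref{sub:e}. If $\fg=\fsl_2$, we also assume that both $\beta_i$ have rank $1$. The three Propositions above then provide parameters $u_\epsilon$ of modulus $1$ such that $G_{ij}=g_{ij}$ for all $i,j$. Reversing an edge inverts its parameter, since $G_{ij}$ and $G_{ji}$ have conjugate coefficients.

\begin{theorem}\label{thm:general}
The assignment $e_{i,k}\mapsto e_{i,k}$, $\ph_{i,l}\mapsto\theta_{i,l}K_{\beta_i}$, $\barc\mapsto K_\delta$ is a Hall realization which preserves the Hermitian forms.
\end{theorem}

\begin{proof}
Coassociativity and \eqref{eqn:hall cop} give $\Delta(\theta_{i,l})=\sum_{a+b=l}\theta_{i,a}K_{b\delta}\otimes\theta_{i,b}$. Hence:
$$
\theta_i(z):=\sum_{l\geq0}\theta_{i,l}z^{-l}=\exp\Big(\sum_{d\geq1}h_{i,d}z^{-d}\Big)
$$
with $h_{i,d}$ primitive. By Lemma \ref{lem:hecke}, conjugation by $\theta_i(z)$ agrees with its Hecke action. Relation \eqref{eqn:phi e} now follows from \eqref{eqn:action} and $G_{ij}=g_{ij}$.

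We thus obtain a bialgebra map $F\otimes U^0\to\widetilde H$. It matches the values \eqref{eqn:pairing}, so it preserves the forms. Since the form on $H$ is positive definite, the kernel of $F\to\Hb$ is exactly the radical. Therefore $U^+$ embeds in $\Hb$.

By \eqref{eqn:triangular}, it remains to embed $U^0$. The classes $\beta_i$ and $\delta$ are linearly independent, because $\sum a_i\beta_i$ has positive rank. Taking logarithms in \eqref{eqn:G} gives:
$$
(h_{i,d}|h_{j,d})=\frac{q^d-q^{-d}}d\Big[(q^d+q^{-d})\delta_{i,j}-\sum_{\epsilon:i\to j}u_\epsilon^d\Big]
$$
An affine Dynkin diagram has spectral radius $2<q^d+q^{-d}$, so this matrix is invertible. The primitive elements $h_{i,d}$ are thus linearly independent, and hence algebraically independent.
\end{proof}

\subsection{}\label{sub:e8}

Let $\BX$ have weights $(2,3,6)$, so that $\Gamma$ is the affine $E_8$ diagram. Denote its simple roots by $\alpha_v$. Its null root $\eta=\sum m_v\alpha_v$ has height $30$ and rank $6$.

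Every simply-laced Dynkin diagram of rank at most $8$ occurs as a connected proper subdiagram $J\subset\Gamma$. Choose $J$ of the type of $\fg\neq\fsl_2$. Set $m=\sum_{v\notin J}m_v<31$ and $N=31m$, and define:
$$
\chi\Big(\sum k_v\alpha_v\Big)=\Big(\sum_{v\notin J}k_v,\ \sum_vk_v\Big)\in\BZ/m\BZ\times\BZ/31\BZ=\BZ/N\BZ
$$
Modulo $\BZ\eta$, every real root equals a real root $\alpha$ with $0<\alpha<\eta$. The first component of $\chi(\alpha)$ vanishes if and only if $\alpha$ or $\eta-\alpha$ is supported on $J$. Since $\hgt\eta\equiv-1$ mod $31$, we conclude that:
$$
\Phi_\chi=\Big\{\alpha+(\hgt\alpha+31k)\eta\ :\ \alpha\text{ is }0\text{ or a root of }J,\ k\in\BZ\Big\}\setminus\{0\}
$$
This is the affine root system of $\fg$. If $\vartheta$ is the highest root of $J$, it has the base:
$$
\beta_j=\alpha_j+\eta\quad(j\in J),\qquad\beta_0=-\vartheta+(31-\hgt\vartheta)\eta
$$
These roots have positive rank, because $\vartheta<\eta$ and $\hgt\vartheta\leq29$. Hence $\chi$ is regular, and they are minimal real roots. Theorem \ref{thm:general}, applied to any lifts of them to $K_0(\BX)$, gives a realization with properties (a) and (b) of Theorem \ref{thm:main}. In type $A$, formula \eqref{eqn:qbar} gives $|\oq^{-2}|=q^n$.

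\begin{proposition}\label{prop:odd}
If $\fg=\fsl_n$ with $n$ odd, and $|\BF|=p$ is prime, then $q$ and $\oq$ are multiplicatively independent.
\end{proposition}

\begin{proof}
Proposition \ref{prop:ij} and \eqref{eqn:qbar} give:
$$
\oq^{-2}=\prod_{i\in\BZ/n\BZ}\frac{(\theta_{i,1}|\theta_{i+1,1})}{p^{-1}-1}
$$
The lines $\CL(M)$ are defined over $\BQ(\mu_N)$. So is each graded component of $\res$, up to a power of $q$. Hence $\theta_{i,1}=b_i\theta'_i$, with $b_i\in\BC$ and $\theta_i'$ defined over $\BQ(\mu_N)$. The product above involves $b_i$ only through $|b_i|^2=(p-p^{-1})/\|\theta_i'\|^2$. Therefore $\oq^{-2}\in\BQ(\mu_N)$.

Since $|\oq^{-2}|=p^{n/2}$, a multiplicative relation would make $\oq^{-2}p^{-n/2}$ a root of unity. The prime $p$ is unramified in $\BQ(\mu_N)$, so $\oq^{-2}$ would have valuation $n/2\notin\BZ$ at the primes above it. This is impossible.
\end{proof}

\subsection{}\label{sub:cm}

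For $n=2,3,4,6$, let $\BX$ have weights $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, respectively. Let $|\BF|=p\equiv1$ mod $2n$ be prime. Then $\BX=[E/\mu_n]$, where $E$ is the smooth model of:
\begin{equation}\label{eqn:curve}
y^n=\prod_s(x-x_s)^{n/w_s}
\end{equation}
Normalize the degree by $\deg\CO=0$ and $\deg\delta=1$, so that simple sheaves at $x_s$ have degree $1/w_s$. Take $N=n$ and $\chi=n\deg$. This $\chi$ is regular, because an indecomposable torsion sheaf of integral degree has type $0$.

The canonical bundle $\omega$ has degree $0$ and order $n$. Put $\beta_i=[\omega^i]$ for $i\in\BZ/n\BZ$. Serre duality gives $\langle\beta_i,\beta_j\rangle=\delta_{i,j}-\delta_{i+1,j}$. The types of the $\beta_i$ are real roots, and they are minimal because they have rank $1$. Thus Theorem \ref{thm:general} applies, with $L_{i,k}=\omega^i(k)$.

To compute $\oq$, use Proposition \ref{prop:line} with $j=i+1$. The set $S$ contains all the marked points, and each $T_s$ is simple, so $\chi(T_s)=n/w_s$. Up to the factor $\kappa^{\deg D}$, the character $\psi$ is then a faithful character of the Kummer cover \eqref{eqn:curve}, the same for all $i$. If we take the values of $e_{i,0}$ and $e_{i,1}$ to be positive multiples of vectors in the distinguished torsors, then $\kappa\in\mu_n$. Therefore:
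$$
L(\psi,x)=\begin{cases}1-\kappa\pi x&\text{if }n>2\\(1-\kappa\pi x)(1-\kappa\overline\pi x)&\text{if }n=2\end{cases}
$$
for a Frobenius eigenvalue $\pi$ of $E$. In both cases, \eqref{eqn:qbar} gives $\oq^{-2}=\pi^n$ up to a root of unity.

The curve $E$ is ordinary. For $n>2$, this holds because $p$ splits in $\BQ(\mu_n)$. For $n=2$, it holds because $4$ divides $|E(\BF_p)|$ but not $p+1$. Hence $\pi$ and $p$ are multiplicatively independent, and in particular $\pi\neq\overline\pi$. Together with Subsection \ref{sub:e8} and Proposition \ref{prop:odd}, this proves the existence half of Theorem \ref{thm:main}, including (a), (b) and (c).

\section{Slopes and semistable bundles}\label{sec:slopes}

We now match the PBW factorization with the Harder--Narasimhan filtration.
\begin{itemize}[leftmargin=*]
\item In Subsection \ref{sub:slope}, we state the result.
\item In Subsections \ref{sub:cuspidal} and \ref{sub:hn}, we prove it.
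\item In Subsection \ref{sub:pbw}, we deduce Theorem \ref{thm:elliptic}.
\end{itemize}

\subsection{}\label{sub:slope}

We work in the setting of Theorem \ref{thm:general}, identify $U^+$ with its image, and assume that $\Gamma$ is affine. This covers Subsections \ref{sub:e8} and \ref{sub:cm}. The slope of a class of positive rank is $\deg/\rk$.

We recall three facts from \cite{GL}. Every indecomposable bundle is semistable. Each class contains finitely many semistable bundles. If $A$ and $B$ are semistable and $A$ has smaller slope, then $\Ext^1(A,B)=\Hom(B,A)=0$. If $H_\mu\subset\Hb$ is the subalgebra supported on semistable bundles of slope $\mu$, it follows that:
\begin{equation}\label{eqn:hn}
\Hb\cong\bigotimes^\rightarrow_{\mu\in\BQ}H_\mu
\end{equation}

Let $\Lambda^+$ be the set of classes $\sum k_i\beta_i+d\delta$, where the $k_i\geq0$ are not all zero. Following the description by hinges in \cite{N1}, define $\CB^+_\mu\subset U^+$ as the span of $1$ and of the homogeneous elements $f$ of slope $\mu$ such that every second tensor factor of $\Delta(f)$ with degree in $\Lambda^+$ has slope $\leq\mu$.

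\begin{theorem}\label{thm:slopes}
(a) We have $\Hb=U^+Z$, for a subalgebra $Z$ which commutes with $U^+$ and whose degrees are orthogonal to all the $\beta_i$.

(b) We have $\CB_\mu^+=U^+\cap H_\mu$, and \eqref{eqn:hn} restricts to $U^+\cong\bigotimes^\rightarrow_\mu\CB_\mu^+$.

(c) Suppose that $\gamma\in\Lambda^+$ has slope $\mu$, satisfies $(\gamma,\gamma)=2$, and is not a sum of two elements of $\Lambda^+$ of slope $\mu$. Then the degree $\gamma$ part of $\CB_\mu^+$ is the line supported on the unique indecomposable bundle of class $\gamma$.
\end{theorem}

Part (a) is an analogue of Fratila's theorem \cite{F} on elliptic curves.

\subsection{}\label{sub:cuspidal}

Call a homogeneous $f\in\Hb$ of positive rank \underline{cuspidal} if it is orthogonal to all products of two elements of $\Hb$ of positive rank. By \eqref{eqn:hn}, such products span all sections supported on unstable bundles. The semistable part of each graded piece is finite-dimensional, so the cuspidal elements generate $\Hb$. Let $Z$ be the subalgebra generated by the cuspidal elements whose type is not that of any $\beta_i$.

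\begin{proof}[Proof of Theorem \ref{thm:slopes}(a)]
Let $f$ be cuspidal of degree $\gamma$. Take $g,g'\in\Hb$ of positive rank, and $h\in\Ht$. Then $(ghg'|f)=(g(h\cdot g')|f)=0$. Also $(hgg'|f)=0$, since primitive elements act by derivations. Therefore:
\begin{equation}\label{eqn:cusp}
\Delta(f)=f\otimes1+K_\gamma\otimes f+\sum_th_tK_{\gamma_t}\otimes f_t
\end{equation}
where the $h_t\in\Ht$ have positive degree, and each $f_t$ is cuspidal of some degree $\gamma_t$ of the same type as $\gamma$.

Suppose that $f$ is one of the generators of $Z$, and let $e=e_{i,k}$. Formulas \eqref{eqn:hall cop} and \eqref{eqn:cusp} give:
$$
\|ef\|=\|fe\|=\|f\|,\qquad(ef|fe)=q^{(\beta_i,\gamma)}\|f\|^2
$$
By the Cauchy--Schwarz inequality, $(\beta_i,\gamma)\leq0$ for all $i$. The form $(\cdot,\cdot)$ is positive semidefinite and $\sum a_i\beta_i$ is isotropic, so $\sum a_i(\beta_i,\gamma)=0$. Hence $(\beta_i,\gamma)=0$ for all $i$. The equality case of Cauchy--Schwarz now gives $ef=fe$.
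\end{proof}

\subsection{}\label{sub:hn}

If $h$ is primitive and $f$ is cuspidal, then \eqref{eqn:cusp} shows that $[h,f]$ is cuspidal of the same type. So for $Y=U^+$ or $Y=Z$, we have $\Ht Y\subset Y\Ht$. It follows from \eqref{eqn:cusp} that for $f\in Y$, each graded component of the restriction of $\res(f)$ to pairs of bundles lies in $Y\otimes Y$.

\begin{proof}[Proof of Theorem \ref{thm:slopes}(b) and (c)]
Let $f\in Y$ be homogeneous, and not supported on semistable bundles. Consider the maximal destabilizing subsheaves of the unstable bundles in its support. Choose one of largest slope and, among these, of largest rank. Let $\beta$ be its class.

Suppose that $\res(f)(A,B)\neq0$ and $[B]=\beta$. By our choice, $B$ is the maximal destabilizing subsheaf of a bundle in the support, and this bundle is $A\oplus B$. Write the component of $\res(f)$ with second degree $\beta$ as $\sum f'_t\otimes f''_t$, with as few terms as possible. Then $f'_t,f_t''\in Y$, and $\sum f_t'f_t''$ is the restriction of $f$ to the bundles whose maximal destabilizing subsheaf has class $\beta$. Induction on the rank and on the size of the support yields:
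\begin{equation}\label{eqn:y}
Y\cong\bigotimes^\rightarrow_{\mu\in\BQ}(Y\cap H_\mu)
\end{equation}
The component just considered is non-zero, and $\beta$ has larger slope than $f$. This proves that $\CB^+_\mu\subset H_\mu$. The inclusion $U^+\cap H_\mu\subset\CB_\mu^+$ follows from the definition of semistability, so (b) holds.

Part (a), together with \eqref{eqn:hn} and \eqref{eqn:y}, gives $H_\mu=\CB_\mu^+\cdot(Z\cap H_\mu)$. Suppose that a product $bz$ of this kind has the degree $\gamma$ of part (c), with $z$ of positive rank. The degree of $z$ is an integral combination of the $\beta_i$ and $\delta$, and it is orthogonal to all the $\beta_i$. It is therefore an isotropic element of $\Lambda^+$ of slope $\mu$, contrary to the hypotheses on $\gamma$. Thus $H_\mu$ and $\CB_\mu^+$ coincide in degree $\gamma$.

The type of $\gamma$ is a real root, so Lemma \ref{lem:admissible} provides a unique indecomposable bundle of class $\gamma$, and it is admissible. Suppose that there were also a decomposable admissible semistable bundle $A\oplus B$ of this class. A non-zero section $f$ supported on it would lie in $U^+$ and satisfy $\res(f)(A,B)\neq0$. Then $[A],[B]\in\Lambda^+$ would both have slope $\mu$, which is excluded.
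\end{proof}

\subsection{}\label{sub:pbw}

In Subsection \ref{sub:cm}, the class $\sum k_i\beta_i+d\delta$ has slope $d/\sum k_i$. Our $\CB^+_\mu$ is therefore the slope subalgebra of \cite{N1}. The explicit formula for $P^{(k)}_{[i;j)}$ in \cite[Section 3]{N1} specializes to an element of $\CB^+_{k/(j-i)}$. This element is non-zero, because the evaluation map $\alpha_{[i;j)}$ defined there takes the value $1$ on it.

Its degree is $\beta_i+\dots+\beta_{j-1}+k\delta$. This degree satisfies the hypotheses of Theorem \ref{thm:slopes}(c) when $i\not\equiv j$ mod $n$ and $\gcd(k,j-i)=1$. The proof of Theorem \ref{thm:elliptic} is complete.

\section{The obstructions}\label{sec:obstruction}

We turn to the negative results.
\begin{itemize}[leftmargin=*]
\item In Subsection \ref{sub:indecomposable}, we extract indecomposable objects from any Hall realization.
\item In Subsections \ref{sub:roots} and \ref{sub:bound}, we prove the bound $\rk\fg\leq8$.
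\item In Subsection \ref{sub:untwisted}, we prove Theorem \ref{thm:untwisted}.
\end{itemize}

\subsection{}\label{sub:indecomposable}

Let $\Psi$ be a Hall realization on $\fC$, with arbitrary twist and parameters, and let $\beta_i,\sigma$ be as in Definition \ref{def:realization}. These classes are linearly independent, since $\Psi$ is injective on $U^0$. The constant term of \eqref{eqn:phi e} and the centrality of $\barc$ give:
\begin{equation}\label{eqn:lattice}
(\beta_i,\beta_j)=c_{ij},\qquad(\beta_i,\sigma)=(\sigma,\sigma)=0
\end{equation}
Let $\overline\fC$ be the extension of scalars of $\fC$ to $\oF$. It is the direct limit, over finite extensions $\BF'$, of the categories of objects of $\fC$ with an action of $\BF'$. The map $K_0(\fC)\to K_0(\overline\fC)$ preserves the Euler form. Its kernel is torsion, as one sees by restriction of scalars, so our classes remain independent.

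\begin{lemma}\label{lem:indecomposable}
Each $\beta_i+k\sigma$ is the class of an indecomposable object of $\overline\fC$.
\end{lemma}

\begin{proof}
Choose $M$ in the support of $f=\Psi(e_{i,k})$ with $\dim\End M$ minimal. Suppose that $M=A\oplus B$ with $A,B\neq0$. A non-split extension between $A$ and $B$ has a smaller endomorphism algebra than $M$. Hence $\res(f)(A,B)$ and $\res(f)(B,A)$ are both non-zero. By \eqref{eqn:cop e}, both $[A]$ and $[B]$ lie in $\beta_i+\BZ\sigma$. Adding them gives $\beta_i\in\BZ\sigma$, a contradiction.

So $M$ is indecomposable. Write $\End M=\BF'\oplus\mathrm{rad}$, with $\BF'$ a field. Both $\End M$ and $\Ext^1(M,M)$ are vector spaces over $\BF'$, so $[\BF':\BF]$ divides $\langle M,M\rangle=1$. Thus $M$ stays indecomposable over $\oF$.
\end{proof}

\subsection{}\label{sub:roots}

We need a fact about the root system of a finite graph $\Gamma$ without loops.

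\begin{lemma}\label{lem:roots}
Let $\eta\neq0$ and $\{\gamma_i\}_{i\in I}$ be elements of the root lattice, such that $\gamma_i+k\eta$ is a real root for all $i\in I$ and $k\in\BZ$. Then some element of the Weyl group takes $\eta$ and all the $\gamma_i$ into the root lattice of a single full subgraph of affine type.
\end{lemma}

\begin{proof}
Computing norms gives $(\eta,\eta)=(\eta,\gamma_i)=0$. Every root is positive or negative, so after a change of sign we may assume that $\eta\geq0$. The roots $\gamma_i+k\eta$ are then positive for $k\gg0$. An element $w$ of the Weyl group makes only finitely many positive roots negative, so $w\eta\geq0$ for all $w$.

We may thus assume that $\eta$ has minimal height in its orbit. Then $(\eta,\alpha_v)\leq0$ for all vertices $v$. Let $S$ be the support of $\eta$. Since $(\eta,\eta)=0$, equality holds for $v\in S$. The inequality is strict for the vertices outside $S$ which are adjacent to $S$. Hence the support of a root orthogonal to $\eta$ avoids the latter vertices.

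For $k\gg0$, the root $\gamma_i+k\eta$ has connected support containing $S$. This support must therefore equal $S$. So $S$ is connected and supports every $\gamma_i$. It carries the positive null vector $\eta$, and is thus of affine type.
\end{proof}

\subsection{}\label{sub:bound}

We call $\fC$ a noncommutative curve if $D^b(\overline\fC)$ has a Serre functor, and the quotient of $K_0(\overline\fC)$ by the radical of the Euler form is finitely generated.

\begin{theorem}[\cite{vR}]\label{thm:vr}
If $\fC$ is a noncommutative curve, every connected component of $\overline\fC$ is derived equivalent to one of the following: a tube; the finite-dimensional representations of a finite acyclic quiver; the coherent modules over a hereditary order on a smooth projective curve.
\end{theorem}

Over $\oF$, the last case means coherent sheaves on a weighted curve.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
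Let $M_{i,k}$ be the objects of Lemma \ref{lem:indecomposable}. By \eqref{eqn:lattice}, they lie in one component of $\overline\fC$. Up to shifts, which only change the signs of their classes, we may regard them as indecomposable objects of one of the categories in Theorem \ref{thm:vr}. Their classes span a lattice containing two independent isotropic vectors, namely $\sigma$ and $\sum a_i\beta_i$.

\begin{itemize}[leftmargin=*]
\item \emph{A tube.} The isotropic vectors in its Grothendieck group span a subgroup of rank $1$, so this case does not occur.

\item \emph{A quiver.} By Kac's theorem \cite{Kac}, all the $\beta_i+k\sigma$ are real roots. Lemma \ref{lem:roots} places the $\beta_i$ and $\sigma$ in an affine root lattice. There too the isotropic vectors have rank $1$, so this case does not occur.

\item \emph{A weighted curve of genus $g\geq1$.} A bundle $M$ of rank $r$, with parabolic multiplicities $m_{s,a}$, satisfies:
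$$
\langle M,M\rangle=(1-g)r^2-\sum_s\sum_{a<b}m_{s,a}m_{s,b}\leq0
$$
Hence all the $M_{i,k}$ are torsion. By \eqref{eqn:lattice}, they have the same support. They thus lie in one tube, which we have excluded.

\item \emph{A weighted projective line.} Let bars denote types. By Theorem \ref{thm:cb}, all the $\overline\beta_i+k\overline\sigma$ are real roots of the star-shaped graph $\Gamma$. If $\overline\sigma\neq0$, put $\eta=\overline\sigma$. Otherwise, put $\eta=\sum a_i\overline\beta_i$, which is non-zero by linear independence. In the second case, $\overline\beta_i+k\eta$ is again a real root, since it is obtained from some $\overline\beta_j$ by reflections in the $\overline\beta$'s.

By Lemma \ref{lem:roots}, $(c_{ij})$ is the Gram matrix of vectors in the root lattice of a full affine subgraph of $\Gamma$. A star is a tree with at most one branch vertex, so this subgraph is affine $D_4$, $E_6$, $E_7$ or $E_8$. The form on its root lattice has rank at most $8$. We conclude that $\rk\fg=\rk(c_{ij})\leq8$. \qedhere
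\end{itemize}
\end{proof}

\subsection{}\label{sub:untwisted}

For the trivial twist, Reineke's integration map \cite{R} is defined by $\int f=\sum_Mf(M)/|\Aut M|$. It satisfies:
\begin{equation}\label{eqn:integral}
\int fg=q^{-\langle\alpha,\beta\rangle}\int f\int g\qquad(f\in H_\alpha,\ g\in H_\beta)
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:untwisted}]
If each $\Psi(e_{i,k})$ is a multiple of an object, then the numbers $y_{i,k}=\int\Psi(e_{i,k})$ are non-zero. By \eqref{eqn:lattice}, we have $\langle\sigma,\beta_i\rangle=-\langle\beta_i,\sigma\rangle$ and $\langle\sigma,\sigma\rangle=0$. The relations \eqref{eqn:quad} include:
$$
e_{i,k}e_{i,k-1}=q^2e_{i,k-1}e_{i,k},\qquad e_{i,k+1}e_{i,k-1}-q^2e_{i,k-1}e_{i,k+1}=(q^2-1)e_{i,k}^2
$$
Applying \eqref{eqn:integral} to the first gives $\langle\beta_i,\sigma\rangle=1$. The second then gives $y_{i,k+1}y_{i,k-1}=y_{i,k}^2$, so $y_{i,k}=y_{i,0}t_i^k$ for some $t_i\neq0$.

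Since $\fg\neq\fsl_2$, there are $i,j$ with $c_{ij}=-1$. If $u$ is the parameter of this edge, then:
$$
e_{i,a+1}e_{j,b}-q^{-1}u\,e_{i,a}e_{j,b+1}=q^{-1}e_{j,b}e_{i,a+1}-u\,e_{j,b+1}e_{i,a}
$$
Integrating, we find for all $a,b\in\BZ$:
$$
q^{a-b-\langle\beta_i,\beta_j\rangle}(qt_i-q^{-2}ut_j)=q^{b-a-\langle\beta_j,\beta_i\rangle}(q^{-2}t_i-qut_j)
$$
As $a-b$ is arbitrary, both brackets vanish. This forces $q^6=1$, which is absurd.
\end{proof}

\section{Index of notations}\label{sec:index}

\noindent $c_{ij}$, $a_i$, $u_\epsilon$, $g_{ij}$, $e_{i,k}$, $\ph_{i,l}$, $\barc$, $U^0$ \hfill Subsection \ref{sub:generators}

\noindent $U^+$, $U^\geq$, $\oq$ \hfill Subsection \ref{sub:form}, \eqref{eqn:qbar}

\noindent $\CL$, admissible, $H$, $\widetilde H$, $\res$ \hfill Definition \ref{def:twist} and below

\noindent $\BX$, $\Gamma$, $\delta$, type, $\chi$, $\rho$, $N$ \hfill Subsection \ref{sub:wpl}, \eqref{eqn:det}

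\noindent $\Phi_\chi$, regular, minimal \hfill Subsection \ref{sub:regular}

\noindent $\Hb$, $\Ht$, $h\cdot f$ \hfill Subsection \ref{sub:hecke}

\noindent $\beta_i$, $L_{i,k}$, $\theta_{i,l}$, $G_{ij}$ \hfill Subsection \ref{sub:e}, \eqref{eqn:G}

\noindent $H_\mu$, $\Lambda^+$, $\CB_\mu^+$, $Z$ \hfill Subsections \ref{sub:slope}, \ref{sub:cuspidal}

\end{document}
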